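\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amscd,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\so}{S^1}
\newcommand{\hso}{H^*_{S^1}}
\newcommand{\hh}{\widehat{H}^*_{S^1}}
\newcommand{\mmod}{{/\!\!/\!\!/\!\!/}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof of hyperk\"ahler abelianization}
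\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The abelianization theorem of Hausel and Proudfoot expresses the rationalized
circle-equivariant cohomology ring of a hyperk\"ahler quotient through that of the
quotient by a maximal torus. Its original proof rests on a theory of integration over
noncompact manifolds. We prove the theorem without that theory, by applying ordinary
Poincar\'e--Lefschetz duality once, to the fixed point set of the abelian quotient.
The argument also removes a formality hypothesis from the non-rationalized version.
\end{abstract}

Let $G$ be a compact Lie group with maximal torus $T$, roots $\Delta$, and Weyl group $W$.
Martin \cite{Ma} showed that the cohomology ring of a compact symplectic quotient by $G$
is obtained from that of the quotient by $T$ by taking $W$-invariants and dividing by the
annihilator of the product of the roots. Related results in algebraic geometry are due to
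Ellingsrud and Str\o mme \cite{ES} and to Brion \cite{Bri}.
The main theorem of Proudfoot's thesis \cite[4.10]{Pr}, proved jointly with Hausel \cite{HP},
is the counterpart for a hyperk\"ahler manifold $M$ with a circle action.
If the quotients have compact fixed point sets and the rationalized Kirwan map is onto, then
$$\hh(M\mmod G)\cong\frac{\hh(M\mmod T)^W}{\ann(e)},
\qquad\text{where}\qquad e=\prod_{\alpha\in\Delta}\alpha(x-\alpha).$$
The full statement is Theorem \ref{main} below.

The proof in \cite{HP,Pr} has three stages. The first constructs integrals on
noncompact $\so$-manifolds by inverting the Euler class of the fixed point set, shows that they are
compatible with Gysin maps and give perfect pairings, and defines pushforwards as adjoints.
The second proves a formula comparing integrals over the two quotients.
The third deduces the theorem from this formula and the perfect pairings.

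Our aim is to reach the theorem without the first two stages.
We keep the geometry found by Martin and adapted by Hausel and Proudfoot:
a $G/T$-bundle $Z$ over $M\mmod G$ sits inside $N=M\mmod T$ as the zero set of a transverse section.
Multiplication by $e$ then factors as
$$\hh(N)^W\stackrel{i^*}{\longrightarrow}\hh(Z)^W\longrightarrow
\hh(N,N\sm Z)^W\stackrel{\rho}{\longrightarrow}\hh(N)^W.$$
The restriction $i^*$ is onto because the Kirwan map is, and the middle map is injective for classical reasons.
The map $\rho$, which forgets supports, is the transpose of $i^*$, so it is injective too.
Thus $\ann(e)$ is the kernel of a surjection onto $\hh(Z)^W\cong\hh(M\mmod G)$.

The saving comes from working with $\rho$ in place of the Gysin map.
Gysin maps commute with restriction to fixed points only after correction by Euler classes,
and the integration theory serves to keep track of the corrections.
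The map $\rho$ is a pullback, so it needs no correction, and its relation to $i^*$ can be
read off on the compact fixed point set. This is Lemma \ref{dual}, which takes the place of \cite[\S 4.1]{Pr}.

In the compact symplectic setting, there are other proofs of Martin's theorem by
Jeffrey, Mare, and Woolf \cite{JMW} and by Harada and Landweber \cite{HL}.
The latter is the closest to ours in spirit, since it also avoids integration formulae;
it analyzes the Gysin map with the help of Brion's description of Weyl anti-invariants.
We know of no proof of the hyperk\"ahler theorem besides the original one.\footnote{We have not been
able to consult the recent preprint \cite{KMV}.}
Duality between restriction and forgetting supports is of course classical, and a general
equivariant theory, which we will not need, is developed in \cite{AFP}.

Section \ref{duality} contains the duality lemma, and Section \ref{abel} the proof of the theorem.
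No result of \cite{HP,Pr} is assumed. The integration formula \cite[4.9]{Pr} is neither used nor reproved.

\section{Duality}\label{duality}
Cohomology is taken with rational coefficients, and $\hso(pt)=\Q[x]$.
Manifolds and group actions are smooth, and submanifolds are closed as subsets.
We adopt the following terminology from \cite{HP}.

\begin{definition}
Put $\K=\Q(x)$. The {\em rationalized} equivariant cohomology of a space or a pair is
$\hh(-)=\hso(-)\otimes_{\Q[x]}\K$. An oriented $\so$-manifold is {\em circle compact}
if its fixed point set is compact and oriented.
\end{definition}

The localization theorem (see \cite[\S 3]{AB}) states that restriction to the fixed point set of an
$\so$-manifold $U$ is an isomorphism
\begin{equation}\label{loc}
\hh(U)\cong H^*(U^{\so})\otimes_{\Q}\K.
\end{equation}
We recall why $U$ need not be compact. If there are no fixed points, then $\hso(U)=H^*(U/\so)$
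vanishes in high degrees, so both sides are zero. In general one applies
Mayer--Vietoris to an invariant tubular neighborhood of $U^{\so}$ and the complement of $U^{\so}$.
By the five lemma, \eqref{loc} extends to pairs $(U,U')$ with $U'$ open and invariant.

Given an $\so$-manifold $N$ and an invariant submanifold $i:Z\hookrightarrow N$, we write
$$\rho:\hh(N,N\sm Z)\to\hh(N)$$
for the natural map.

\begin{lemma}\label{dual}
Let $N$ be circle compact, and let a finite group $W$ act on $N$, commuting with $\so$
and preserving both $Z$ and the orientation of $N$.
If $i^*:\hh(N)^W\to\hh(Z)^W$ is surjective, then $\rho$ is injective on $W$-invariants.
\end{lemma}

\begin{pf}
Let $F=N^{\so}$, and let $Y=Z^{\so}$, a compact submanifold of $F$.
The normal bundle of $F$ has a unique invariant complex structure for which all the weights
of $\so$ are positive. By uniqueness it is preserved by $W$, and hence so is the resulting orientation of $F$.
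Poincar\'e--Lefschetz duality \cite[\S VI.8]{Bre}, which is given by cap product with the fundamental
class of $F$, therefore provides a commutative square of finite dimensional $W$-modules
$$\begin{CD}
H^*(F) @>>> H^*(Y)\\
@V{\cong}VV @VV{\cong}V\\
H_*(F) @>>> H_*(F,F\sm Y).
\end{CD}$$
The transpose of the bottom row is $H^*(F,F\sm Y)\to H^*(F)$.
By \eqref{loc}, tensoring with $\K$ turns this map into $\rho$, and the top row into $i^*$.
So $\rho$ is $W$-equivariantly the transpose of $i^*$.
The lemma follows, because taking $W$-invariants commutes with duals in characteristic zero.
\end{pf}

Now suppose that $Z$ is the zero set of a transverse equivariant section $s$ of an oriented equivariant
vector bundle $E$ on $N$. Let $e(E)$ be the equivariant Euler class, and let
$\tau\in\hso(N,N\sm Z)$ be the pullback along $s$ of the equivariant Thom class.
We record the standard properties of $\tau$.

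\begin{lemma}\label{thom}
For $a$ in $\hso(N)$ or in $\hh(N)$, we have $\rho(a\tau)=a\cdot e(E)$.
Moreover, $a\tau=0$ if and only if $i^*a=0$.
\end{lemma}

\begin{pf}
The first claim holds because $s$ is equivariantly homotopic to the zero section.
The derivative of $s$ identifies the normal bundle of $Z$ with $E|_Z$, so
excision to an invariant tubular neighborhood carries $\tau$ to the Thom class of the normal bundle.
Hence $a\tau$ is the image of $i^*a$ under the Thom isomorphism
$\hso(Z)\cong\hso(N,N\sm Z)$ \cite[\S 10]{MS}, or under its rationalization.
\end{pf}

\section{Abelianization}\label{abel}
We work in the setting of \cite[\S 4.2]{Pr}. A compact Lie group $G$, not necessarily connected,
acts on a hyperk\"ahler manifold $M$, preserving its structure, with equivariant moment map
$$\mu_G=\mu_{\R}\oplus\mu_{\C}:M\to\g^*\oplus\g^*_{\C}.$$
There is also an action of $\so$ commuting with that of $G$, for which $\mu_\R$ has weight zero
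and $\mu_\C$ has weight one. Composing $\mu_G$ with the projection $pr:\g^*\to\ft^*$ and its
complexification gives the moment map $\mu_T$ of the maximal torus.
Fix a $G$-invariant $\xi\in\g^*$, and assume that
$$P_G=\mu_G^{-1}(\xi,0)\qquad\text{and}\qquad P_T=\mu_T^{-1}(pr(\xi),0)$$
are regular level sets on which $G$ and $T$, respectively, act freely.
The quotients $M\mmod G=P_G/G$ and $M\mmod T=P_T/T$ are hyperk\"ahler manifolds with circle actions.
The Weyl group acts on $M\mmod T$, commuting with $\so$ and preserving the hyperk\"ahler structure,
hence also the orientation. Restriction to the level sets defines the Kirwan maps
$$\kappa_G:H^*_{\so\times G}(M)\to\hso(M\mmod G)\qquad\text{and}\qquad
\kappa_T:H^*_{\so\times T}(M)\to\hso(M\mmod T).$$

Choose positive and negative roots $\Delta^\pm$, and define elements of
$H^*_{\so\times T}(pt)$ by
$$b=\prod_{\alpha\in\Delta^+}\alpha,\qquad
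e'=\prod_{\alpha\in\Delta^-}\alpha\cdot\prod_{\alpha\in\Delta}(x-\alpha),\qquad e=be'.$$
We use the same letters for their images in the equivariant cohomology of any $\so\times T$-space,
and in particular in $H^*_{\so\times T}(P_T)=\hso(M\mmod T)$.
In each quotient below, the annihilator is taken in the ring that appears in the numerator.

\begin{theorem}[Hausel--Proudfoot]\label{main}
If $M\mmod T$ is circle compact and the rationalized Kirwan map $\kappa_G\otimes\K$ is onto,
then there are isomorphisms of $\K$-algebras\footnote{In \cite{HP,Pr}, $M\mmod G$ is assumed to be
circle compact as well. We make no use of this.}
$$\hh(M\mmod G)\cong\frac{\hh(M\mmod T)^W}{\ann(e)}
\cong\left(\frac{\hh(M\mmod T)}{\ann(e')}\right)^W.$$
\end{theorem}

We need two classical facts about a manifold $P$ with an action of $\so\times G$.
The first is Borel's theorem \cite[\S 27]{Bo} that restriction of the group is an
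isomorphism\footnote{For disconnected $G$, apply the theorem to the identity component $G^\circ$
and take invariants under $G/G^\circ$, which is the quotient of $W$ by the Weyl group of $G^\circ$.}
\begin{equation}\label{borel}
r:H^*_{\so\times G}(P)\stackrel{\cong}{\longrightarrow}H^*_{\so\times T}(P)^W.
\end{equation}
The second is the following lemma, which we prove by the computation used in \cite[\S 2]{Ma}.

\begin{lemma}\label{flag}
Multiplication by $b$ is injective on $H^*_{\so\times T}(P)^W$, and hence on its rationalization.
\end{lemma}

\begin{pf}
The map $r$ is pullback along a bundle of homotopy quotients with compact fiber $G/T$,
and $b$ is the Euler class of the tangent bundle along the fibers.
Integration over the fiber \cite[\S 8]{BH} sends $b\cdot r(v)$ to $\chi(G/T)\,v=|W|\,v$.
\end{pf}

\begin{pf}[Proof of \ref{main}]
Let $N=M\mmod T$, and let $i$ be the inclusion of $Z=P_G/T$ into $N$.
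By \eqref{borel} for $P_G$, we may identify $\hso(M\mmod G)$ with $\hso(Z)^W$. Then
\begin{equation}\label{kirwan}
\kappa_G=i^*\circ\kappa_T\circ r,
\end{equation}
since each side restricts the group to $\so\times T$ and the space to $P_G$.
Hence $i^*:\hh(N)^W\to\hh(Z)^W$ is surjective, and Lemma \ref{dual} applies.

As in \cite{Ma,HP}, we cut out $Z$ by the remaining components of the moment map.
Let $V=\ker(pr)$, and let
$$E=P_T\times_T(V\oplus V_\C),$$
where $\so$ acts with weight zero on $V$ and weight one on $V_\C$.
The map $\mu_G-(\xi,0):P_T\to V\oplus V_\C$ defines an $\so\times W$-equivariant section of $E$
with zero set $Z$. It is transverse, because at a point of $P_G$ the map $d\mu_G$ is onto,
and the tangent space of $P_T$ is the preimage of $V\oplus V_\C$.
We orient $V$ as $\bigoplus_{\alpha\in\Delta^-}\C_\alpha$. The weights of $\so\times T$ on $V_\C$ are
the $x-\alpha$ for $\alpha\in\Delta$, so $e(E)=e'$.

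Let $\tau$ be the class of Lemma \ref{thom}. The normalizer of $T$ acts complex linearly on $V_\C$,
so an element of $W$ multiplies $\tau$ and $e'$ by $1$ or $-1$ according as it preserves or reverses
the orientation of $V$. It multiplies $b=\pm e(P_T\times_TV)$ by the same sign.
Thus $b\tau$ and $e$ are $W$-invariant, and $\ann(e')$ is $W$-stable.

For any $a\in\hh(N)^W$, we now have a cycle of implications
\begin{align*}
i^*a=0\ &\Rightarrow\ ae'=\rho(a\tau)=0 &&\text{by Lemma \ref{thom}}\\
&\Rightarrow\ ae=\rho(ab\tau)=0 &&\text{on multiplying by $b$}\\
&\Rightarrow\ ab\tau=0 &&\text{by Lemma \ref{dual}}\\
&\Rightarrow\ b\cdot i^*a=0 &&\text{by Lemma \ref{thom}}\\
&\Rightarrow\ i^*a=0 &&\text{by Lemma \ref{flag}.}
\end{align*}
The surjection $i^*:\hh(N)^W\to\hh(M\mmod G)$ therefore has kernel $\ann(e)=\ann(e')^W$.
Since taking $W$-invariants is exact, this gives both isomorphisms.
\end{pf}

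We next obtain the non-rationalized statement. It is proved in \cite[4.11]{Pr} when
$\hso(M\mmod G)$ and $\hso(M\mmod T)$ are both free over $\Q[x]$; the condition on the abelian
quotient turns out to be unnecessary.

\begin{corollary}\label{ordinary}
In the situation of Theorem \ref{main}, if $\hso(M\mmod G)$ is torsion-free over $\Q[x]$, then
$$\im\kappa_G\cong\frac{(\im\kappa_T)^W}{\ann(e)}\cong\left(\frac{\im\kappa_T}{\ann(e')}\right)^W.$$
\end{corollary}

\begin{pf}
For $a\in\hso(N)^W$, Lemma \ref{thom} still gives $i^*a=0\Rightarrow ae'=0\Rightarrow ae=0$.
If $ae=0$, then the proof of Theorem \ref{main} shows that $i^*a\in\hso(M\mmod G)$ is torsion,
and so is zero. The three conditions are thus equivalent.
Because $\kappa_T$ is $W$-equivariant, \eqref{borel} gives $(\im\kappa_T)^W=\im(\kappa_T\circ r)$.
By \eqref{kirwan}, $i^*$ maps this ring onto $\im\kappa_G$, and we have just seen that the kernel is
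$\ann(e)=\ann(e')^W$.
\end{pf}

\begin{remark}
For connected $G$, Theorem \ref{main} has a refinement in which no invariants are taken:
$$\hh(P_G/T)\cong\hh(M\mmod T)\big/\ann(e').$$
Indeed, $H^*_T(pt)$ then surjects onto $H^*(G/T)$ \cite{Bo}, so by the Leray--Hirsch theorem
$\hh(Z)$ is generated by $\hh(Z)^W$ and the image of $H^*_T(pt)$. Hence $i^*:\hh(N)\to\hh(Z)$ is onto.
Lemma \ref{dual} for the trivial group shows that $\rho$ is injective, and Lemma \ref{thom}
gives $\ker i^*=\ann(e')$.
\end{remark}

\end{document}
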